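\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Et}{E_{\rm tors}}

\begin{document}

\title{Small Height and One Supersingular Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$. Habegger showed that the Weil
height takes no arbitrarily small positive values on the field
generated by the torsion points of $E$. We give a short proof which
uses neither Serre's theorem on Galois images, nor higher ramification
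groups, nor equidistribution, and which treats curves with and without
complex multiplication alike. It yields the lower bound
$(\log p)/(72p^{16})$ for any supersingular prime $p\ge5$ of $E$. The
same argument proves the corresponding gap for the N\'eron-Tate height.
\end{abstract}

\maketitle

\section{Introduction}

The absolute logarithmic Weil height $h$ vanishes at $0$ and on the
group $\mu_\infty$ of roots of unity, and by Kronecker's Theorem nowhere
else. Following Bombieri and Zannier \cite{BZ}, a field of algebraic
numbers has the Bogomolov property if the positive values of $h$ on it
stay away from zero. Number fields have this property by Northcott's
Theorem. Amoroso and Dvornicich \cite{AD} established it for
$\Q(\mu_\infty)$.

Let $E$ be an elliptic curve over $\Q$ and let $\Et$ be the torsion
subgroup of $E(\Qbar)$. The purpose of this paper is to give a simple
proof of the main result of Habegger \cite{Hab}, which we obtain in the
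following explicit form.

\begin{theorem}\label{thm:main}
For every elliptic curve $E$ over $\Q$ the field $\Q(\Et)$ has the
Bogomolov property. More precisely, if $E$ has good supersingular
reduction at the prime $p\ge5$, then
\[
 h(\alpha)\ge\frac{\log p}{72\,p^{16}}
 \quad\text{for all}\quad
 \alpha\in\Q(\Et)^\times\smallsetminus\mu_\infty .
\]
\end{theorem}

The second statement implies the first because, by Elkies
\cite{Elkies}, every elliptic curve over $\Q$ has infinitely many primes
of good supersingular reduction. Apart from this theorem, on which the
earlier proofs also rest, we use only textbook material.

With little extra work we recover Habegger's second theorem, on the
N\'eron-Tate height $\hat h$.

\begin{theorem}\label{thm:ec}
For every elliptic curve $E$ over $\Q$ the height $\hat h$ has a
positive lower bound on $E(\Q(\Et))\smallsetminus\Et$.
\end{theorem}

Let us compare our approach with those in the literature. Habegger
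chooses a supersingular prime $p$ for which the Galois representation on
$E[p]$ is surjective; this requires Serre's Theorem \cite{Serre}. He
computes the higher ramification groups above $p$, determines the normal
closure of the last one using the group theory of
${\rm GL}_2(\mathbf F_p)$, performs a Kummerian descent, and concludes by
equidistribution. Curves with complex multiplication are covered
separately by a theorem of Amoroso and Zannier \cite{AZ1}. Frey
\cite{Frey} made this argument explicit and obtained the bound
$(\log p)^5/(10^{21}p^{44})$ under the surjectivity hypothesis.

The simplest earlier proof known to us, and the one closest to ours, is
that of Amoroso and Terracini \cite{AT}. It also applies to certain
modular forms. They replace equidistribution by the acceleration lemma
of Amoroso, David, and Zannier \cite{ADZ}, at the price of a weaker
bound. The surjectivity hypothesis, the ramification groups, and the
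determination of their normal closure all remain. A normal closure
condition also appears in the criterion of Conti and Terracini
\cite{CT} for $p$-adic Lie extensions. We refer to Terracini's survey
\cite{Ter} for these developments.

We now outline the proof. Put $q=p^2$. On each finite Galois
subextension of $\Q(\Et)/\Q$ we find an automorphism $\psi$ with at most
$p^4$ conjugates that satisfies a non-trivial congruence
$\psi(z)\equiv z^q$ or $\psi(z)\equiv z$ modulo a fixed fractional power
of $p$. The product formula then gives a height bound. This dichotomy
goes back to \cite{AD}. From \cite{Hab} we take the use of a
supersingular prime, of Lubin-Tate theory, of a central Frobenius
element, and of centralizers of bounded index. The savings come from
three changes.

The main change is that we do not filter the Galois group by the usual
congruence subgroups. Inertia acts on the $p$-adic Tate module through
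the units of a quadratic ring $R$. A matrix identity shows that the
additive span $\Lambda$ of the Galois conjugates of $R$ is again a ring,
and we filter by the groups $1+p^n\Lambda$. Each step of this filtration
is generated by conjugates of inertia elements \emph{by the definition
of $\Lambda$}. So no normal closure has to be computed, and we need to
know nothing about the size of the Galois image. This removes Serre's
Theorem together with the separate treatment of complex multiplication.

Second, the congruences are read off from the formal group law, without
ramification groups. We use the uniformizer $-p$, as is customary in
supersingular Iwasawa theory, and thereby avoid twisting $E$. The
Frobenius argument tolerates bounded ramification, as observed in
\cite{ADZ}, so there is no separate tame case.

Third, we dispose of all roots of unity at once by mapping
$\Q(\Et)^\times$ onto a torsion-free Galois-stable subgroup. This takes
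the place of the descent. It is a variation on the passage from $\alpha$
to $\sigma(\alpha)/\alpha^4$ in \cite{Hab}, which has its origin in
\cite{AZ2} and was streamlined in the proof of Proposition 3.4 of
\cite{AT}.

The product formula will be applied to a Vandermonde determinant. This
device is classical in the study of algebraic numbers close to $1$, see
\cite{Am}. Jha and Thangadurai \cite{JT} also use it in connection with
inertia elements having few conjugates. We claim no novelty for this
step.

The bound in Theorem \ref{thm:main} depends on $E$ only through $p$. For
example, it exceeds $10^{-13}$ for all curves $y^2=x^3+ax+b$ with
$a,b\in\Z$, $5\mid a$, and $5\nmid b$. We do not decide Habegger's
question of whether one constant works for all $E$.

The paper is arranged as follows. Section \ref{sec:heights} contains the
application of the product formula. The local congruences are proved in
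Section \ref{sec:local} and globalized in Section \ref{sec:global}.
Theorem \ref{thm:main} is deduced in Section \ref{sec:proof} and Theorem
\ref{thm:ec} in Section \ref{sec:ec}.

\section{Preliminaries on Heights}\label{sec:heights}

For each place $v$ of $\Q$ we fix an extension $|\cdot|_v$ to $\Qbar$ of
the standard absolute value. Let $L/\Q$ be a finite Galois extension
with group $\Gamma$ and let $\alpha\in L^\times$. The definition of the
height and the product formula read
\begin{equation}\label{eq:height}
 h(\alpha)=\frac1{\#\Gamma}\sum_v\sum_{g\in\Gamma}
 \log\max\{1,|g\alpha|_v\}
 \quad\text{and}\quad
 \sum_v\sum_{g\in\Gamma}\log|g\alpha|_v=0 .
\end{equation}
The height is invariant under conjugation and satisfies
$h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha^k)=|k|h(\alpha)$
for $k\in\Z$, see Chapter 1 of \cite{BG}. Hence
\begin{equation}\label{eq:twist}
 (k-1)h(\alpha)\le h\bigl(g(\alpha)/\alpha^k\bigr)\le(k+1)h(\alpha)
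 \quad\text{for $g\in\Gamma$ and $k\ge1$.}
\end{equation}

Our first lemma says that two numbers of small height cannot be close
at many places above a prime $p$, unless their quotient is a root of
unity.

\begin{lemma}\label{lem:product}
Let $r,\delta\in(0,1]$ and let $\alpha,\beta\in L^\times$ with
$\alpha/\beta\notin\mu_\infty$. Suppose that
\begin{equation}\label{eq:close}
 |g\alpha-g\beta|_p\le r\max\{1,|g\alpha|_p\}\max\{1,|g\beta|_p\}
\end{equation}
for at least $\delta\,\#\Gamma$ elements $g\in\Gamma$. Then for every
integer $m\ge2$ we have
\[
 \delta\log\frac1r\le\frac{\log m}{m-1}
 +\frac{m+1}{3}\bigl(h(\alpha)+h(\beta)\bigr).
\]
\end{lemma}

\begin{proof}
The product
\[
 P(X,Y)=\prod_{0\le i<j<m}(X^{j-i}-Y^{j-i})
\]
has $s=m(m-1)/2$ factors and is homogeneous of degree $D=s(m+1)/3$. By
hypothesis $P(\alpha,\beta)\ne0$.

If $z\in\C$ and $|z|=1$, then $|P(z,1)|$ is the modulus of the
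Vandermonde determinant of $1,z,\dots,z^{m-1}$. It is at most $m^{m/2}$
by Hadamard's inequality. The maximum principle and $P(X,Y)=\pm P(Y,X)$
give $|P(a,b)|\le m^{m/2}\max\{|a|,|b|\}^D$ for all $a,b\in\C$.

Given $g$ and $v$, put $a=g\alpha$, $b=g\beta$, and
$M=\max\{1,|a|_v\}\max\{1,|b|_v\}$. Then $|P(a,b)|_v$ is at most
$m^{m/2}M^D$ if $v=\infty$ and at most $M^D$ if $v$ is finite. If $v=p$
and \eqref{eq:close} holds, then
$|a^k-b^k|_p\le|a-b|_pM^{k-1}\le rM^k$ for $k\ge1$, and so
$|P(a,b)|_p\le r^sM^D$. Now \eqref{eq:height} yields
\[
 0\le\frac m2\log m+\delta s\log r+D\bigl(h(\alpha)+h(\beta)\bigr),
\]
and we divide by $s$.
\end{proof}

\section{Supersingular Reduction and Local Estimates}\label{sec:local}

From now on $E$ is an elliptic curve over $\Q$ with good supersingular
reduction $\widetilde E$ at a prime $p\ge5$. We present it by a
Weierstrass equation over $\Z$ with discriminant prime to $p$, and we
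set
\[
 q=p^2,\qquad r=p^{-1/(q-1)},\qquad F=\Q(\Et),\qquad G=\Gal(F/\Q).
\]
We embed $\Qbar$ in $\Qbar_p$ compatibly with $|\cdot|_p$. For a field
$K\subset\Qbar_p$ we write $\OO_K=\{z\in K;\ |z|_p\le1\}$.

Let $K_0$ be the maximal unramified extension of $\Q_p$, let
$K_n=K_0(E[p^n])$, and let $K_\infty=\bigcup_nK_n$. We decompose
$\Et=E[p^\infty]\oplus E'$, where $E'$ consists of the points of order
prime to $p$. These points are defined over $K_0$, so
$F\subset K_\infty$, and reduction is injective on $E'$. The parameter
$t=-x/y$ identifies the kernel of reduction with the maximal ideal of
$\OO_{\Qbar_p}$, equipped with the formal group law $\widehat E$ of $E$.
By supersingularity this kernel contains $E[p^\infty]$. These facts can
be found in Chapters IV, V, and VII of \cite{Sil}.

The trace of the $p$-Frobenius of $\widetilde E$ is a multiple of $p$ of
modulus at most $2\sqrt p<p$. So it vanishes, and therefore
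\begin{equation}\label{eq:frob}
 \text{the $q$-Frobenius endomorphism of $\widetilde E$ equals $[-p]$.}
\end{equation}
On the formal group we thus have
\begin{equation}\label{eq:LT}
 [-p](X)\equiv X^q \bmod p
 \quad\text{and}\quad
 [-p](X)\equiv-pX \bmod X^2 .
\end{equation}
This is the setting of the following classical result, see Theorems 1
and 2 of \cite{LT} or Chapter V, \S4 and \S5 of \cite{Neu}.

\begin{theorem*}[Lubin, Tate]
Let $k/\Q_p$ be a finite extension with ring of integers $R$,
uniformizer $\pi$, and residue field of cardinality $q$. Suppose that a
formal group law over $R$ has an endomorphism $f$ with
$f\equiv X^q\bmod\pi$ and $f\equiv\pi X\bmod X^2$. Then $R$ acts on it
by endomorphisms defined over $R$, with $\pi$ acting as $f$. For $n\ge1$
the $\pi^n$-torsion points form an $R$-module isomorphic to $R/\pi^nR$.
They generate a totally ramified extension of $k$ whose Galois group is
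identified with $(R/\pi^nR)^\times$ by its action on this module. Each
generator of the module is a uniformizer of the extension.
\end{theorem*}

We apply this to $\widehat E$ with $\pi=-p$ and with $k=\Q_q$, the
unramified quadratic extension of $\Q_p$. Henceforth $R=\OO_{\Q_q}$. The
Tate module $T=\varprojlim E[p^n]$ is then free of rank one over $R$.
Since a totally ramified extension of $\Q_q$ is linearly disjoint from
$K_0$, the action on $T$ gives identifications
\begin{equation}\label{eq:inertia}
 \Gal(K_\infty/K_0)=R^\times
 \quad\text{and}\quad
 \Gal(K_\infty/K_n)=1+p^nR\quad\text{for }n\ge1 .
\end{equation}
Moreover, $K_n/K_0$ is totally ramified with uniformizer $t(A)$ for any
point $A$ of order $p^n$. Hence $\OO_{K_n}=\OO_{K_0}[t(A)]$. As
$[K_1:K_0]=q-1$, we also find that
\begin{equation}\label{eq:gap}
 z\in K_1\text{ and }|z|_p<1\quad\text{imply}\quad|z|_p\le r .
\end{equation}

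We use the same symbol for an automorphism of $K_\infty$ and for its
restriction to $F$. The next lemma provides the two congruences.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(i)] There is $\varphi\in\Gal(K_\infty/\Q_q)$ that acts as $[2]$
on $E[p^\infty]$ and as $[-p]$ on $E'$, and that satisfies
$|\varphi(z)-z^q|_p\le r$ for all $z\in\OO_{K_1}$. It lies in the center
of $G$.
\item[(ii)] If $n\ge1$ and $\psi\in1+p^nR$, then $|\psi(z)-z|_p\le r$
for all $z\in\OO_{K_{n+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\varphi\in\Gal(K_\infty/\Q_q)$ inducing the $q$-th power map on
the residue field. It acts $R$-linearly on $T$, hence as an element of
$R^\times$. By \eqref{eq:inertia} we may multiply $\varphi$ by an inertia
element and arrange that it acts on $T$ as $2$. It acts on $E'$ as
$[-p]$ by \eqref{eq:frob}, and the inequality in (i) follows from
\eqref{eq:gap}. The group $G$ acts faithfully on $E[p^\infty]\oplus E'$
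and preserves both summands, so $\varphi$ is central.

For (ii) let $A$ have order $p^{n+1}$. Then $\psi(A)=A+B$ with
$B\in E[p]$, and $|t(B)|_p\le r$ by \eqref{eq:gap}. From
$\widehat E(X,Y)\equiv X\bmod Y$ we get $|\psi(t(A))-t(A)|_p\le r$. The
claim follows because $\OO_{K_{n+1}}=\OO_{K_0}[t(A)]$ and $\psi$ fixes
$K_0$.
\end{proof}

\section{Globalization}\label{sec:global}

Let $H$ be the normal subgroup of $G$ consisting of the elements that
fix $E'$ pointwise. It acts faithfully on $T$, so we regard both $H$ and
$R$ as subsets of $\End(T)\cong{\rm Mat}_2(\Z_p)$. Then
$R^\times\subset H$ by \eqref{eq:inertia}. The group $G$ acts on
$\End(T)$ by conjugation, and we define the $G$-stable $\Z_p$-module
\[
 \Lambda=\sum_{g\in G}gRg^{-1}\subset\End(T).
\]
It is free of rank at most $4$.

\begin{lemma}\label{lem:ring}
The module $\Lambda$ is a subring of $\End(T)$.
\end{lemma}

\begin{proof}
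Write $R=\Z_p[\omega]$, where $\omega^2\in\Z_p^\times$ is not a square
modulo $p$, and let $\lambda\in\Lambda$. The element
$\omega\lambda+\lambda\omega$ commutes with $\omega$. So it is
$R$-linear on $T$ and lies in $R\subset\Lambda$. The elements
$1\pm\omega\in R^\times\subset H$ are inverse to each other up to a
factor in $\Z_p^\times$. Since $\Lambda$ is stable under conjugation by
them, it contains
\[
 (1+\omega)\lambda(1-\omega)-(1-\omega)\lambda(1+\omega)
 =2(\omega\lambda-\lambda\omega).
\]
As $p$ is odd, we get $\omega\lambda\in\Lambda$. Thus
$R\Lambda\subset\Lambda$, and conjugating by $G$ gives
$\Lambda\Lambda\subset\Lambda$.
\end{proof}

Both theorems will be derived from the following statement.

\begin{proposition}\label{prop:key}
Let $L\subset F$ be a finite Galois extension of $\Q$. There are
$\psi\in\Gal(L/\Q)$ and $e\in\{1,q\}$, with $\psi\ne1$ if $e=1$, such
that the centralizer of $\psi$ in $\Gal(L/\Q)$ has index at most $p^4$
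and
\begin{equation}\label{eq:key}
 |\psi(z)-z^e|_p\le r\quad\text{for all $z\in L$ with $|z|_p\le1$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $n\ge1$. By Lemma \ref{lem:ring} and the geometric series,
$1+p^n\Lambda$ is a group. So $H_n=H\cap(1+p^n\Lambda)$ is a normal
subgroup of $G$, and it contains $1+p^nR$. By the same lemma,
\[
 H_n\to\Lambda/p\Lambda,\qquad 1+p^n\lambda\mapsto\lambda \bmod p\Lambda,
\]
is a homomorphism with kernel $H_{n+1}$. In particular,
$[H_n:H_{n+1}]\le p^4$. The images of the conjugates of $1+p^nR$
generate $\Lambda/p\Lambda$ by the definition of $\Lambda$. Therefore
\begin{equation}\label{eq:generate}
 \text{$H_n$ is generated by $H_{n+1}$ and the $G$-conjugates of
 $1+p^nR$.}
\end{equation}

Suppose first that $H_1$ acts trivially on $L$. Then $L\subset K_1$ by
\eqref{eq:inertia}, and Lemma \ref{lem:local}(i) allows us to take
$\psi=\varphi|_L$ and $e=q$.

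Now suppose that it does not. Since $L\subset\Q(E[N])$ for some $N$, the
group $H_n$ acts trivially on $L$ for large $n$. So there is $n\ge1$
such that $H_{n+1}$ acts trivially on $L$ and $H_n$ does not. As
$\Gal(F/L)$ is normal in $G$, it follows from \eqref{eq:generate} that
some element of $1+p^nR$ restricts to an automorphism $\psi\ne1$ of $L$.
We have $L\subset K_{n+1}$ by \eqref{eq:inertia}, so Lemma
\ref{lem:local}(ii) gives \eqref{eq:key} with $e=1$. All conjugates of
$\psi$ lie in the image of $H_n/H_{n+1}$. So their number, which is the
index of the centralizer, is at most $p^4$.
\end{proof}

\section{Removing Roots of Unity and the Lower Bound}\label{sec:proof}

To apply Lemma \ref{lem:product} we must know that a certain quotient is
not a root of unity. We therefore move into a group in which it suffices
to know that the quotient is not $1$. We consider $F^\times$ as a module
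over the group ring $\Z[G]$ and set
\[
 \theta=(\varphi-4)(\varphi-q),\quad\text{that is,}\quad
 \theta(\alpha)=\frac{\varphi^2(\alpha)\,\alpha^{4q}}
 {\varphi(\alpha)^{q+4}} .
\]
Two applications of \eqref{eq:twist} give
\begin{equation}\label{eq:theta}
 3(q-1)h(\alpha)\le h(\theta(\alpha))\le5(q+1)h(\alpha)
 \quad\text{for all }\alpha\in F^\times .
\end{equation}

\begin{lemma}\label{lem:free}
The group $W=\theta(F^\times)$ is $G$-stable and torsion-free.
\end{lemma}

\begin{proof}
It is $G$-stable because $\varphi$ is central. By the Weil pairing,
$\varphi$ raises roots of unity of $p$-power order to the power $2^2=4$,
and those of order prime to $p$ to the power $(-p)^2=q$. So $\theta$
kills $\mu_\infty$. If $\theta(\alpha)$ is a root of unity, then
$h(\alpha)=0$ by \eqref{eq:theta}. Hence $\alpha\in\mu_\infty$ and
$\theta(\alpha)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
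Let $\alpha\in F^\times\smallsetminus\mu_\infty$ and put
$\gamma=\theta(\alpha)\in W$. By \eqref{eq:theta} we have
$0<h(\gamma)\le5(q+1)h(\alpha)$. Let $L$ be the field generated by the
conjugates of $\gamma$, and take $\psi$ and $e$ from Proposition
\ref{prop:key}.

We may assume $\psi(\gamma)\ne\gamma^e$. Indeed, if $e=q$ the two sides
have different heights. If $e=1$, then $\psi$ moves some conjugate of
$\gamma$. This conjugate lies in $W$ and has the same height, so we may
use it instead of $\gamma$. Thus $\psi(\gamma)/\gamma^e$ is a
non-trivial element of $W$. It is not a root of unity by Lemma
\ref{lem:free}.

Applying \eqref{eq:key} to $z$ or to $1/z$ shows
\[
 |\psi(z)-z^e|_p\le r\max\{1,|\psi(z)|_p\}\max\{1,|z^e|_p\}
 \quad\text{for all }z\in L .
\]
We take $z=g\gamma$, where $g\in\Gal(L/\Q)$ commutes with $\psi$. Then
$\psi(z)=g(\psi(\gamma))$ and $z^e=g(\gamma^e)$. So Lemma
\ref{lem:product} applies to the pair $\psi(\gamma),\gamma^e$ with
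$\delta=p^{-4}$ and gives
\[
 \frac{\log p}{p^6}\le\frac{\log p}{p^4(q-1)}
 \le\frac{\log m}{m-1}+\frac{m+1}3\,(q+1)h(\gamma).
\]
We choose $m=16p^6+1\le p^8$. Then $(\log m)/(m-1)\le(\log p)/(2p^6)$
and $(m+1)/3\le6p^6$. Moreover,
$(q+1)h(\gamma)\le5(q+1)^2h(\alpha)\le6p^4h(\alpha)$ as $p\ge5$. We
arrive at $(\log p)/(2p^6)\le36p^{10}h(\alpha)$, which is the assertion.
\end{proof}

\section{The N\'eron-Tate Height}\label{sec:ec}

We need the following properties of $\hat h$, see Chapter VIII, \S9 of
\cite{Sil}. The function $\|A\|=\hat h(A)^{1/2}$ on $E(\Qbar)$ is Galois
invariant, vanishes exactly on $\Et$, and satisfies the triangle
inequality and $\|[k]A\|=|k|\,\|A\|$ for $k\in\Z$. There is a constant
$c\ge0$ such that $\hat h(A)\ge h(x(A))/2-c$ for all $A\ne0$.

The last step of the proof below is an elliptic counterpart of the
acceleration lemma of \cite{ADZ}.

\begin{proof}[Proof of Theorem \ref{thm:ec}]
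The endomorphism $\theta_E=(\varphi-2)(\varphi+p)$ of $E(F)$ commutes
with $G$, kills $\Et$, and satisfies
$(p-1)\|A\|\le\|\theta_E(A)\|\le3(p+1)\|A\|$. As in Lemma
\ref{lem:free}, its image $W_E$ is $G$-stable and torsion-free.

Let $A\in E(F)\smallsetminus\Et$ and put $C=\theta_E(A)$. Let $L$ be the
field generated by the coordinates of the conjugates of $C$, and take
$\psi$ and $e$ from Proposition \ref{prop:key}. We set $a=1$ if $e=1$
and $a=-p$ if $e=q$, and we define
\[
 B=\psi(C)-[a]C\in W_E .
\]
If $e=q$, then $B\ne0$ because $\|C\|>0$. If $e=1$, we achieve $B\ne0$ on
replacing $C$ by a conjugate. So $B$ has infinite order, and
$\|B\|\le3(p+1)^2\|A\|$.

The ideal $\mathfrak a=\{z\in L;\ |z|_p\le r\}$ of the valuation ring
$\OO_L$ contains $p$. As $E$ has good reduction at $p$, reducing
projective coordinates defines a homomorphism
$E(L)\to\widetilde E(\OO_L/\mathfrak a)$. By \eqref{eq:key}, the
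reduction of $\psi(Q)$ is obtained from that of $Q\in E(L)$ by raising
the coordinates to the power $e$. By \eqref{eq:frob} it equals the
reduction of $[a]Q$. We apply this to $Q=gC$, where $g\in\Gal(L/\Q)$
commutes with $\psi$. It follows that $gB$ reduces to the origin modulo
$\mathfrak a$, and so $|t(gB)|_p\le r$.

If $|z|_p\le r$, then \eqref{eq:LT} gives
$|[-p](z)|_p\le\max\{|pz|_p,|z|_p^q\}=|z|_p/p$. Hence the point
$B_k=[(-p)^k]B\ne0$ satisfies
\[
 |x(gB_k)|_p=|t(gB_k)|_p^{-2}\ge p^{2k}
\]
for all $k\ge1$ and all $g$ in the centralizer of $\psi$. From
\eqref{eq:height} we deduce $h(x(B_k))\ge2kp^{-4}\log p$. We fix $k$, in
terms of $E$ and $p$ only, with $kp^{-4}\log p\ge c+1$. Then
\[
 1\le\hat h(B_k)=p^{2k}\hat h(B)\le9(p+1)^4p^{2k}\,\hat h(A).
 \qedhere
\]
\end{proof}

\end{document}
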